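\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cs}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\h}{\mathsf h}
\newcommand{\n}{\mathsf n}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\slt}{\mathfrak{sl}_2}

\begin{document}

\title{Counting Kapustin--Witten solutions for torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
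We verify Witten's conjecture on the Jones polynomial for torus links in $S^1\times S^2$, with arbitrary colours and any twisting parameter $t\in(0,\infty)$, $t\ne1$. For a locally product metric, an explicit and arbitrarily small perturbation of the twisted Kapustin--Witten equations has finitely many Nahm pole solutions, all instanton numbers taken together. These also solve the unperturbed equations. They are regular, they have equal signs, and their count is the quantum invariant of the link. In particular, the coloured Jones polynomial of every torus knot in $S^3$ is a generating function for such solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a connection on an $SO(3)$-bundle over an oriented Riemannian four-manifold, let $\phi$ be an adjoint-valued $1$-form, and put $\mathcal F=F_A-\phi\wedge\phi+i\,d_A\phi$. The twisted Kapustin--Witten equations \cite{KW} are
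\begin{equation}\label{KW}
\star\mathcal F=-ie^{-3i\beta}\,\overline{\mathcal F},\qquad d_A^*\phi=0 .
\end{equation}
The usual twisting parameter is $t=\tan(\pi/4-3\beta/2)$, so $t\in(0,\infty)$ corresponds to $|\beta|<\pi/6$.

Witten \cite{W} proposed to solve these equations on $Y\times\R^+$, with a Nahm pole along the boundary and a further singularity along a coloured link $K\subset Y$. He conjectured that the signed count of solutions, weighted by $q$ to the power of the instanton number, is the Chern--Simons invariant of $(Y,K)$. For $Y=S^3$ this invariant is the coloured Jones polynomial.

For $t=1$, Mazzeo and Witten \cite{MW1,MW2} developed the elliptic theory and Taubes \cite{T} studied compactness. He and Mazzeo \cite{HM1} classified the solutions on $S^1\times\Sigma\times\R^+$ with vertical strands, and found none when $\Sigma$ is a sphere. Gaiotto and Witten \cite{GW} argued that the equations should be twisted, and predicted that the $S^1$-invariant solutions then correspond to opers. He and Mazzeo \cite{HM2} proved this without knots in genus at least two, and Dimakis \cite{D} constructed the twisted model knot solutions. To our knowledge, the count itself has not been carried out for any nontrivial knot. We do it here for torus links in $S^1\times S^2$.

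Fix coprime integers $p\ge2$ and $\ell$, and put $\omega=e^{2\pi i\ell/p}$. Let $\Sigma=\C P^1$, with coordinate $\zeta$, and let
\[
Y=(\R\times\Sigma)\big/\big((x+1,\zeta)\sim(x,\omega\zeta)\big).
\]
The map $(x,\zeta)\mapsto(x,e^{2\pi i\ell x/p}\zeta)$ identifies $Y$ with $S^1\times S^2$. Choose distinct $w_1,\dots,w_n\in\C^*$. Give the $p$ points with $\zeta^p=w_i$ a colour $k_i\ge1$, and give $\infty$ a colour $j\ge0$. Colour $k$ stands for the representation of $SU(2)$ of dimension $k+1$, with character $\chi_k$. Let $D\subset\Sigma$ be the set of points of nonzero colour, and let $K_j\subset Y$ be the image of $\R\times D$. Thus $K_j$ is the $(np,n\ell)$ torus link together with the core of the complementary solid torus, the latter coloured by $j$. We use any metric $dx^2+g_\Sigma$ for which $g_\Sigma$ is conformal, $\Z_p$-invariant and flat near $D$. Define integers $c_j$ by
\begin{equation}\label{cj}
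\prod_{i=1}^n\chi_{k_i}(\xi^p)=\sum_{j\ge0}c_j\,\chi_j(\xi),\qquad \chi_k(\xi)=\xi^k+\xi^{k-2}+\dots+\xi^{-k}.
\end{equation}

The equations are invariant under translation in $x$, so they need not be transverse, and a perturbation is needed before one counts. Ours inserts a constant phase $e^{i\tau}$ in the equations; see \eqref{main}. The value $\tau=0$ gives \eqref{KW}. Let $\mathcal M_\tau(K_j)$ be the moduli space of all solutions on $X=Y\times\R^+_y$ with the boundary conditions of Definition \ref{adm}, and let $\kappa$ denote the instanton number \eqref{kappa}.

\begin{theorem}\label{A}
Let $0<|\beta|<\pi/6$, and let $(w_1,\dots,w_n)$ be generic. (This is no restriction when $n=1$.)
\begin{enumerate}
\item If $\tau\notin\pi\Z$, then $\mathcal M_\tau(K_j)$ consists of exactly $|c_j|$ points. They do not depend on $\tau$ and have $\kappa=0$.
\item Every solution of the unperturbed equations has $\kappa\sin\beta\ge0$, and those with $\kappa=0$ are the same $|c_j|$ points.
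\item For every $\tau$, the linearized operator is invertible at each of these points, and they all have the same sign.
\end{enumerate}
\end{theorem}

To compare with knot invariants we need framings and an orientation. Following the treatment of framings in \cite[\S5.1]{W}, the exponent of $q$ is
\[
\hat\kappa=\kappa+\sum h_k\,\mathrm{tw},\qquad h_k=k(k+2)/4 .
\]
The sum runs over the components of the link, $k$ is the colour, and $\mathrm{tw}$ is the number of turns made by the framing relative to parallel transport. We omit the gravitational correction, which does not involve the link. The torus link is framed by the tori $|\zeta|=\mathrm{const}$, so $\mathrm{tw}=0$. The core is framed by the product structure of $S^1\times S^2$, so $\mathrm{tw}=\ell/p$. The opposite sign convention exchanges $q$ and $q^{-1}$.

By part (3), an orientation amounts to one overall sign for each $K_j$. We take it to be the sign of $c_j$. For odd $p$, which suffices for all torus knots, Proposition \ref{sign} shows that this choice is given by a single geometric rule. For $\tau\notin\pi\Z$ set
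\[
Z(K_j)=\sum_{\Psi\in\mathcal M_\tau(K_j)}\pm\, q^{\hat\kappa(\Psi)} .
\]

\begin{theorem}\label{B}
The count $Z(K_j)$ is the quantum invariant of $K_j\subset S^1\times S^2$. The coloured Jones polynomial of the framed $(np,n\ell)$ torus link in $S^3$ is
\[
J(q)=\sum_{j\ge0}[j+1]\,Z(K_j),\qquad [m]=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}} .
\]
\end{theorem}

For example, take $p=2$, $\ell=3$ and one component of colour $1$. There is one solution for $j=2$, one for $j=0$, and no other. They give $q^3[3]-1$, the unnormalized Jones polynomial of the trefoil with framing $6$.

The proof has three parts. First, we encode $(A,\phi)$ in a complex connection $\D$ whose second Chern form is $e^{i\tau}$ times a multiple of $|F_\D|^2$. Chern numbers are real, so $\D$ is flat. This adapts an argument for $\mathrm{Spin}(7)$ instantons \cite{L}, and it replaces the Weitzenb\"ock formula used at $t=1$ in \cite{MW2,HM1}. Second, we identify the flat solutions with equivariant rational functions whose critical set is $D$. This is the correspondence predicted in \cite{GW}, and we prove it by the metric method of \cite{HM2,HM3}. Third, we develop the Fredholm theory at the twisted knot singularity, compare the signs, and count the rational functions.

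We note what is not proved. We do not show that the count is independent of the metric and the perturbation, and we do not solve the equations on $S^3\times\R^+$. At $\tau=0$ we do not decide whether there are solutions with $\kappa\neq0$; we show only that none survives the perturbation. Finally, our boundary condition prescribes a finite-energy rate of approach to the Nahm pole. For $t=1$ this rate follows from a weaker one by \cite{MW1,MW2}. Here it is part of the definition.

\section{The twisted equations}

Throughout, $\cs=\cos\beta$ and $\sn=\sin\beta$, with $0<|\beta|<\pi/6$. We compute locally with $2\times2$ matrices, so frames are defined up to sign. A bar denotes conjugation with respect to $\mathfrak{su}(2)$, that is, $\bar B=-B^\dagger$.

\subsection{A complex connection}
Use oriented normal coordinates $x_1=x$, $x_2+ix_3=z$, $x_4=y$. Put
\[
P_\nu=\cs\nabla_\nu-\sn\phi_\nu,\quad Q_\nu=\sn\nabla_\nu+\cs\phi_\nu\quad(\nu\le3),\qquad P_4=\nabla_4,\quad Q_4=\phi_4,
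\]
\[
Z_0=P_1+iQ_4,\qquad Z_1=P_2+iP_3,\qquad Z_2=Q_2-iQ_3,\qquad Z_3=P_4-iQ_1 .
\]
Let $B_\nu=[Z_{\nu+1},Z_{\nu+2}]$ for $\nu=1,2,3$, with indices taken cyclically. The perturbed equations are
\begin{equation}\label{main}
[Z_0,Z_\nu]=ie^{i\tau}\,\bar B_\nu\quad(\nu=1,2,3),\qquad \Omega:=\sum_{\nu=0}^3[Z_\nu,\bar Z_\nu]=0 .
\end{equation}

\begin{lemma}
For $\tau=0$, the system \eqref{main} is equivalent to \eqref{KW}.
\end{lemma}

\begin{proof}
Write $[P_\lambda+iQ_\lambda,P_\nu+iQ_\nu]=R_{\lambda\nu}+iI_{\lambda\nu}$. For $\nu\le3$ we have $P_\nu+iQ_\nu=e^{i\beta}(\nabla_\nu+i\phi_\nu)$. So \eqref{KW} says that $\sum[P_\nu,Q_\nu]$, $R_{23}+I_{14}$, $R_{14}+I_{23}$ and their cyclic permutations in $1,2,3$ vanish. On expanding, the real and imaginary parts of the three complex equations in \eqref{main} are, up to sign,
\[
(R_{12}+I_{34},\ R_{31}+I_{24}),\qquad (R_{34}+I_{12},\ R_{24}+I_{31}),\qquad \big(R_{14}+I_{23},\ \textstyle\sum[P_\nu,Q_\nu]\big).
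\]
Finally, $\Omega=-2i(R_{23}+I_{14})$.
\end{proof}

The operator $Z_\nu$ differentiates along the complex vector $V_\nu$, where
\[
V_0=\cs\,\pa_x,\qquad V_1=2\cs\,\pa_{\bar z},\qquad V_2=2\sn\,\pa_z,\qquad V_3=\pa_y-i\sn\,\pa_x .
\]
These vectors form a basis, and $\sum V_\nu\bar V_\nu$ is the Laplacian $\Delta$. Hence $Z_\nu=\D_{V_\nu}$ for a unique complex connection, namely
\begin{equation}\label{D}
\D=d_A-\tan\beta\,\phi+\frac{\phi_z\,dz}{\sn\cs}+\frac i\cs(\phi_4\,dx-\phi_1\,dy).
\end{equation}
This formula is global on $X$, and $\D$ determines $(A,\phi)$. We write $G$ for the curvature of $\D$, so that $[Z_\lambda,Z_\nu]$ stands for $G(V_\lambda,V_\nu)$.

A configuration is \emph{static} if it is pulled back from a $\Z_p$-equivariant one on $\Sigma\times\R^+$, with $\D_x=\pa_x$. In that case \eqref{main} says that $G=0$ and $\Omega=0$, whatever the value of $\tau$. These are the twisted Bogomolny equations of \cite{GW}.

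\subsection{Flat versus unitary gauge}
If $G=0$, then on a simply connected domain we may take $\D=d$. The unknown becomes a Hermitian metric $H$ on $\C^2$ of determinant one, and $\Omega(H)=0$ reads
\begin{equation}\label{H}
\Delta H=\sum_\nu(V_\nu H)H^{-1}(\bar V_\nu H).
\end{equation}
We put $\dist(H,He^\sigma)=|\sigma|$, a multiple of the distance in hyperbolic three-space. By \eqref{D}, $|dH|\le C|\phi|$ in this metric.

Let $E_{12},E_{21}$ be the elementary matrices and $\h=\frac12\mathrm{diag}(1,-1)$. Let $\theta$ be a local $(1,0)$-form with $g_\Sigma=|\theta|^2$ and $\theta/dz>0$, and let $\alpha=(\bar\pa-\pa)\log(\theta/dz)$ be the Levi-Civita form. The tilted Nahm pole is the static connection given in a unitary frame by
\begin{equation}\label{N}
\D^N=d+\Big(\alpha-\frac{dy}y\Big)\h+\frac{\theta}{2\sn y}E_{21}.
\end{equation}
It is globally defined on the $SO(3)$-bundle $\R\oplus T\Sigma$. It solves the equations where $\Sigma$ is flat, and has bounded error elsewhere. Its Higgs field is $\cs/y$ times a standard $\mathfrak{su}(2)$ triple, so
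\begin{equation}\label{pot}
|[\phi,\sigma]|^2=2\cs^2y^{-2}|\sigma|^2,\qquad\text{and}\quad 2\cs^2>3/2 .
\end{equation}

Let $f$ be a locally univalent holomorphic map from a domain in $\Sigma$ to $\C P^1$. Up to sign there is a unique unimodular frame $e=(e_1,e_2)$ of $\C^2$ such that $e_1$ spans the line $f$ and
\begin{equation}\label{frame}
de_1=\frac\alpha2\,e_1+\frac{\theta}{2\sn}\,e_2 .
\end{equation}
Indeed, $\det(e_1,de_1)=\theta/2\sn$ fixes $e_1$, and then the equation fixes $e_2$. We have $de_2=\gamma_fe_1-\frac\alpha2e_2$ for some $1$-form $\gamma_f$. Where $\theta=dz$, this form is $-\sn\,\mathrm{Sch}(f)\,dz$, with $\mathrm{Sch}$ the Schwarzian derivative.

Let $H_f$ be the metric for which $(y^{-1/2}e_1,y^{1/2}e_2)$ is orthonormal. This is a version of Epstein's construction \cite{E}. In that frame
\begin{equation}\label{Hf}
d=\D^N+y\,\gamma_fE_{12}.
\end{equation}

\subsection{The moment map equation}
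The next two lemmas follow Donaldson \cite{Do} and Simpson \cite{S}.

\begin{lemma}\label{comp}
If $H=H^0e^\sigma$ solves \eqref{H}, then $\Delta|\sigma|\ge-|\Omega(H^0)|$ weakly. Given $\epsilon>0$, wherever $|\sigma|$ is sufficiently small,
\[
\Delta|\sigma|\ge(1-\epsilon)\frac{|[\phi,\sigma]|^2}{|\sigma|}-|\Omega(H^0)|,
\]
where $\phi$ is the Higgs field of $H^0$. In particular, the distance between two solutions is subharmonic.
\end{lemma}

\begin{proof}
We have $\Omega(H)=\Omega(H^0)+\sum Z_\nu(e^{-\sigma}\bar Z_\nu e^\sigma)$. Pairing with $\sigma$ gives
\[
\tfrac12\Delta|\sigma|^2=\sum\langle\upsilon(\ad\sigma)\bar Z_\nu\sigma,\bar Z_\nu\sigma\rangle-\langle\Omega(H^0),\sigma\rangle,\qquad \upsilon(u)=\frac{1-e^{-u}}u>0 .
\]
Since $\sigma$ is Hermitian, $\sum|\bar Z_\nu\sigma|^2=|\nabla_A\sigma|^2+|[\phi,\sigma]|^2$. The components parallel to $\sigma$ contribute exactly $|d|\sigma||^2$. The orthogonal components have total square norm at least $|[\phi,\sigma]|^2$, and $\upsilon(0)=1$.
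\end{proof}

\begin{lemma}\label{dir}
On a compact domain with smooth boundary in $\Sigma\times\R^+$ or $\C\times\R^+$, equation \eqref{H} has a unique solution with given smooth boundary values. On a ball, a bound for a solution gives interior bounds for all its derivatives.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{comp}. For existence, deform the boundary values to a constant. The linearization is an invertible Dirichlet Laplacian, and Lemma \ref{comp} gives a $C^0$ bound. By elliptic regularity, both assertions reduce to a gradient bound.

If that bound fails, rescaling produces a bounded nonconstant solution either on $\R^3$ or on a half-space with constant boundary value. In the second case, the distance to that constant is bounded, subharmonic and zero on the boundary. Hence it vanishes, a contradiction.

In the first case, \eqref{H} gives $\Delta\tr H\ge C^{-1}|dH|^2$. As $\tr H$ is bounded, the Riesz representation gives $\int|dH|^2/|x|<\infty$, and so $R^{-1}\int_{B_R}|dH|^2\to0$. By the Poincar\'e inequality, the mean distance on $B_R$ from $H$ to a suitable constant tends to zero. This distance is subharmonic, so the oscillation of $H$ on $B_{R/2}$ tends to zero. Thus $H$ is constant, again a contradiction.
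\end{proof}

\subsection{Model solutions and boundary conditions}
Model knot solutions were first constructed in \cite{D}. We give a different construction, which supplies the rate that we need. On $\C\times\R^+$ put $\rho=(|z|^2+y^2)^{1/2}$. Let $u\in\C^*$ act by $(z,y)\mapsto(uz,|u|y)$, and on $\C P^1$ by multiplication by $u^{k+1}$.

\begin{proposition}\label{model}
For each $k$ there is a $\C^*$-equivariant solution $H_k$ of \eqref{H} on $\C\times\R^+$ such that, for $y\le|z|$,
\[
H_k=H_{z^{k+1}}e^{\sigma_k},\qquad |(y\nabla)^m\sigma_k|\le C_m\,(y/|z|)^{7/4}.
\]
\end{proposition}

\begin{proof}
Choose a smooth equivariant metric $H^0$ equal to $H_{z^{k+1}}$ for $y\le|z|$. By \eqref{Hf}, $|\Omega(H^0)|\le C\rho^{-2}$. Solve the Dirichlet problem with boundary values $H^0$ on an exhaustion. Since $\Delta\log(1+y/\rho)=-\rho^{-2}$, Lemma \ref{comp} gives $|\sigma|\le C\log(1+y/\rho)$. So a subsequence converges to a solution $H_k=H^0e^{\sigma_k}$ with the same bound. Its distance to any of its $\C^*$-translates is bounded, subharmonic and zero on the punctured boundary. Therefore $H_k$ is equivariant.

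If $\eta$ is small and $y\le\eta|z|$, then Lemma \ref{comp} and \eqref{pot} give
\[
(\Delta-\tfrac32y^{-2})|\sigma_k|\ge-C|z|^{-2}.
\]
The function $b=(y/|z|)^{7/4}$ satisfies $\Delta b=(\frac{21}{16}+O(\eta^2))y^{-2}b$, and $|z|^{-2}\le y^{-2}b$. Both $b$ and $|\sigma_k|$ depend only on $y/|z|$, so the maximum principle gives $|\sigma_k|\le Cb$. Interior estimates on balls of radius $y/2$ bound the derivatives.
\end{proof}

Multiplying the unitary frame of $H_{z^{k+1}}$ by $e^{-\sigma_k/2}$, we write the model connection as $\D^k=\D^N+O(y^{3/4}|z|^{-7/4})$ for $y\le|z|$. We now define a static background $\D_0$ on a bundle $E_0$ over $X$. It equals $\D^k$ over a flat disc around each point of $D$ of colour $k$. It equals $\D^N$ away from these discs, and we interpolate on annuli. For $y\ge1$ we modify it so that its Higgs field is zero. From now on $\rho$ is the distance to $K_j\times\{0\}$.

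\begin{definition}\label{adm}
A smooth configuration on $E_0$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item For some $\mu\in(\frac12,\frac34]$, the difference $a=\D-\D_0$ satisfies $|a|+y|\nabla a|\le Cy^\mu/\rho$ for $y\le1$.
\item As $y\to\infty$, $\phi\to0$ uniformly, while $F_A$ and $\nabla_A\phi$ remain bounded.
\end{enumerate}
The space $\mathcal M_\tau(K_j)$ is the set of admissible solutions of \eqref{main} modulo gauge.
\end{definition}

The inequality $\mu>\frac12$ is what makes $a/y$ and $\nabla a$ square integrable. Condition (2) includes convergence to any flat unitary connection. Fixing the bundle is no restriction, since $X$ retracts to its boundary and the instanton number is carried by the end. As in \cite{W}, we compute that number with a complex connection:
\begin{equation}\label{kappa}
\kappa=\frac1{8\pi^2}\int_X\tr(G\wedge G).
\end{equation}

\section{A priori estimates}

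\subsection{The energy identity}

\begin{proposition}\label{energy}
An admissible solution with $\tau\notin\pi\Z$ has $G=0$. If $\tau=0$, then $\kappa\sin\beta\in[0,\infty]$, and $\kappa=0$ if and only if $G=0$.
\end{proposition}

\begin{proof}
By \eqref{main},
\[
\tr(G\wedge G)(V_0,V_1,V_2,V_3)=2\sum\tr([Z_0,Z_\nu]B_\nu)=-2ie^{i\tau}\sum|B_\nu|^2 .
\]
Also $\mathrm{vol}(V_0,V_1,V_2,V_3)=-2i\sn\cs^2$. Hence
\begin{equation}\label{id}
\tr(G\wedge G)=\frac{e^{i\tau}}{\sn\cs^2}\sum|B_\nu|^2\,\mathrm{vol}.
\end{equation}
This settles the case $\tau=0$. For the other case it suffices to show that the imaginary part of $\int_{y<T}\tr(G\wedge G)$ tends to zero as $T\to\infty$.

The background is static, so its curvature satisfies $\tr(G_0\wedge G_0)=0$. Therefore
\[
\tr(G\wedge G)=d\,\mathrm{cs}(\D,\D_0),\qquad \mathrm{cs}(\D,\D_0)=\tr(2aG_0+a\D_0a+\tfrac23a^3).
\]
Near the boundary, $G_0$ is $O(y^{-1/4})$ and vanishes near the link. So $\mathrm{cs}(\D,\D_0)=O(y^{2\mu-1}\rho^{-2})$. Its integral over $Y\times\{\epsilon\}$ is $O(\epsilon^{2\mu-1}|\log\epsilon|)$, which tends to zero.

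On $Y\times\{T\}$, the integral of $\mathrm{cs}(\D,\D_0)$ is the sum of those of $\mathrm{cs}(d_A,\D_0)$ and $\mathrm{cs}(\D,d_A)$. The first is real, because both connections are unitary. The second tends to zero by \eqref{D} and condition (2).
\end{proof}

\subsection{Boundary values}
Let $\mathcal R$ be the set of rational functions $f:\Sigma\to\C P^1$, modulo M\"obius transformations of the target, with the following two properties. The critical points of $f$ are the points of $D$, with multiplicities equal to their colours. Also, $f(\omega\zeta)=Mf(\zeta)$ for some M\"obius transformation $M$.

Let $r$ be a smooth positive function on $\Sigma\setminus D$ that equals $|z|$ in the flat coordinate near each point of $D$.

\begin{proposition}\label{bv}
An admissible solution with $G=0$ has a boundary value $f\in\mathcal R$, and it is determined by $f$ up to gauge.
\end{proposition}

\begin{proof}
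On the universal cover of $X$ the solution is given by a metric $H$. Away from the link there is an $H$-unitary frame $(\varepsilon_1,\varepsilon_2)$ in which $d=\D^N+O(y^\mu)$. The frame $e=(y^{1/2}\varepsilon_1,y^{-1/2}\varepsilon_2)$ then satisfies
\[
e^{-1}de=\alpha\h+\frac\theta{2\sn}E_{21}+
\begin{pmatrix}O(y^\mu)&O(y^{\mu-1})\\O(y^{\mu+1})&O(y^\mu)\end{pmatrix}.
\]
All the error terms are integrable in $y$. By Picard iteration, $e$ converges locally uniformly to a frame $e^0$ as $y\to0$, and
\[
(\varepsilon_1,\varepsilon_2)=(y^{-1/2}e_1^0,\ y^{1/2}e_2^0)\,(1+O(y^{1+\mu})).
\]
The first column of the tangential equation passes to the limit. So $e^0_1$ is $C^1$ and satisfies \eqref{frame}. Hence $f=[e^0_1]$ is independent of $x$, holomorphic and locally univalent on $\Sigma\setminus D$, and $e^0$ is its frame. The estimates are uniform under rescaling about points of the link, so
\begin{equation}\label{close}
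\dist(H,H_f)\le C(y/r)^{1+\mu}\qquad\text{for }y\le\eta r .
\end{equation}

The rescalings of the solution about a point of colour $k$ converge to the model. By the same uniformity, the rescaled frames $e^0$ converge to the frame of $z^{k+1}$, once the flat trivialization is normalized at a base point. Thus $z^2\,\mathrm{Sch}(f)\to-k(k+2)/2$. The associated second order equation has a regular singularity with exponent difference $k+1$. Since $f$ is single valued, there is no logarithm, and $f$ extends with a critical point of multiplicity $k$. The deck transformation gives $f(\omega\zeta)=Mf(\zeta)$, where $M$ is the holonomy. Thus $f\in\mathcal R$.

Two solutions with the same $f$ have the same holonomy, so their distance is a subharmonic function on $X$. It tends to zero at the boundary away from the link. It is bounded near the link, by \eqref{close} and the bound $|dH|\le C/y$. It is $o(y)$ at infinity, because $\phi\to0$. Its mean over $Y$ is therefore a nonnegative convex function of $y$ that vanishes at $0$ and is $o(y)$. So it is zero.
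\end{proof}

\subsection{Existence of solutions}

\begin{proposition}\label{ex}
Every $f\in\mathcal R$ is the boundary value of a static admissible solution, with $\mu=3/4$. As $y\to\infty$, this solution converges exponentially to a flat unitary connection.
\end{proposition}

\begin{proof}
We first construct an equivariant approximate solution $H^0$. Near a point of colour $k$, normalize $f=z^{k+1}(1+O(z))$. Let $g(z)\in SL_2(\C)$ carry the frame of $z^{k+1}$ to the frame of $f$. Rescaling shows that $g=1+O(|z|)$ in the norm of $H_k$, with derivatives, in the region where $y$ is comparable to $|z|$. Let $\chi(y/|z|)$ equal $1$ for $y\le|z|/2$ and $0$ for $y\ge|z|$. Near the point, define $H^0$ to be the image of $H_k$ under $g_\chi=\exp(\chi\log g)$.

This changes the model connection by $g_\chi^{-1}dg_\chi$, which is $O(1)$ in the transition region. For $y\le|z|/2$ it equals $(\gamma_f-\gamma_{z^{k+1}})E_{12}$ in the frame $e$. Its norm there is $O(y/|z|)$, since the two Schwarzians differ by $O(1/|z|)$. In this region $H^0=H_fe^{\sigma_k}$. Cut off $\sigma_k$ on an annulus, and continue by $H_f$ over the rest of $\Sigma$. For $y\ge2$ let $H^0$ be a constant $M$-invariant metric. In a unitary frame for $H^0$ we then have, with derivatives,
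\[
d=\D_0+O(y^{3/4}/\rho)\quad(y\le1),\qquad |\Omega(H^0)|\le Cy^{-1/4}/\rho\le Cy^{-5/4},
\]
and $\Omega(H^0)=0$ for $y\ge2$.

Solve the Dirichlet problem on $\Sigma\times[\epsilon,T]$ with boundary values $H^0$. The solution $H^0e^\sigma$ is equivariant by uniqueness. Let $b(y)$ satisfy $b(0)=0$ and $b''=-y^{-5/4}$ on $(0,2)$, and be constant and $C^1$ from $y=2$ on. Lemma \ref{comp} gives $|\sigma|\le Cb$. In the limit we obtain a solution $H=H^0e^\sigma$ with $|\sigma|\le C\min(y^{3/4},1)$.

On $\{y\le\eta r\}$ we now use the second inequality of Lemma \ref{comp} with the barrier $y^{7/4}/r$, as in Proposition \ref{model}. This gives $|\sigma|\le Cy^{7/4}/\rho$ there. For $\eta r\le y\le1$ that bound is already known. Interior estimates give the same bound for $(y\nabla)^m\sigma$, and condition (1) of Definition \ref{adm} follows.

It remains to treat the end. For a constant metric $H_*$ in a bounded set, the function $\psi=\tr(H_*^{-1}H)$ is bounded there. It satisfies $\Delta\psi\ge C^{-1}|dH|^2$ and $|d\psi|\le C|H-H_*||dH|$. Its mean over $\Sigma$ is bounded and convex in $y$, so the derivative of the mean tends to zero. Hence
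\[
\mathcal E(T):=\int_{y>T}|dH|^2\le C\int_{\Sigma\times\{T\}}|H-H_*|\,|dH| .
\]
Choose $H_*$ to be a value of $H$ on $\Sigma\times\{T\}$ nearest to the mean. The Poincar\'e inequality gives $\mathcal E\le-C\mathcal E'$. So $\mathcal E$ decays exponentially, and by interior estimates $H$ converges exponentially to a constant.
\end{proof}

\section{Linear analysis}

\subsection{The linearized equation}
At a static configuration, let $a_\nu$ be the variation of $Z_\nu$. The real part of $\sum\bar Z_\nu a_\nu$ is the Coulomb gauge condition, and its imaginary part is a multiple of the variation of $\Omega$. So the linearized operator is $L=\cs\,\pa_x+S$, where
\[
(Sa)_0=\sum_{\nu=1}^3\bar Z_\nu a_\nu,\qquad
(Sa)_\nu=-Z_\nu a_0-ie^{i\tau}\,\overline{Z_{\nu+1}a_{\nu+2}-Z_{\nu+2}a_{\nu+1}} .
\]
The operator $S$ is symmetric for the real inner product and commutes with $\pa_x$. It anticommutes with the complex structure $\mathsf J(a_0,a_\nu)=(-ia_0,ia_\nu)$. Consequently
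\begin{equation}\label{split}
\|La\|^2=\cs^2\|\pa_xa\|^2+\|Sa\|^2,\qquad \mathsf JL^*=-L\mathsf J .
\end{equation}
If $a$ is independent of $x$, we regard $a'=(a_1,a_2,a_3)$ as a $1$-form on $\Sigma\times\R^+$, declaring $V_1,V_2,V_3$ orthonormal. When $\D$ is flat, $S^2$ is then the Hodge Laplacian of $\D$, and
\begin{equation}\label{hodge}
\|Sa\|^2=\|\D a_0\|^2+\|\D a'\|^2+\|\D^*a'\|^2 .
\end{equation}

Let $\cH$ be the completion of the compactly supported sections in the norm $\|\nabla a\|+\|a/\min(y,1)\|$. For small $\delta>0$ we consider
\begin{equation}\label{L}
L:\ e^{-\delta y}\cH\oplus\mathcal C\longrightarrow e^{-\delta y}L^2 .
\end{equation}
Here $\mathcal C$ consists of the sections with $a'=0$ and $a_0=\chi(y)u$, where $\chi$ is a cutoff equal to $1$ near infinity and $u\in\slt(\C)$ is fixed by the limiting holonomy $M$. The real part of $u$ moves the limit among flat unitary connections. Its imaginary part is a limit for $\phi_4$, which accompanies the gauge fixing.

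For $f\in\mathcal R$, consider the holomorphic sections $v$ of $f^*T\C P^1$ that have the form $\mathrm{const}+O(z^{k+1})$ at each point of $D$ of colour $k$. Let $T(f)$ be the quotient of this space by the M\"obius vector fields. It is the space of first order deformations of $f$ with fixed critical points, and $\Z_p$ acts on it. We call $f$ \emph{rigid} if $T(f)^{\Z_p}=0$.

\begin{theorem}\label{lin}
At the solution with a rigid boundary value, \eqref{L} is invertible. Any two such solutions are joined by a path of Fredholm operators along which the determinant line has an orientation that is the tautological one at both ends.
\end{theorem}

The second statement is the meaning of ``the same sign'' in Theorem \ref{A}. It shows that every orientation of the determinant line over the configuration space gives these solutions equal signs.

\subsection{Regularity at the boundary}
In this subsection all sections are independent of $x$.

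\begin{lemma}\label{trace}
Let $f$ be locally univalent on $U$, and let $H$ be at bounded distance from $H_f$ on $U\times(0,1)$. Let $u$ be an $\slt(\C)$-valued function with $du/y\in L^2$ in the norm of $H$. Then, locally in $U$, $u$ has an $L^2$ limit $u^0$ as $y\to0$, and $(u-u^0)/y^2\in L^2$. The component $v$ of $u^0$ in $\mathrm{Hom}(f,\C^2/f)=f^*T\C P^1$ is holomorphic and determines $u^0$. If $u$ is constant, then $v$ is the corresponding M\"obius vector field.
\end{lemma}

\begin{proof}
In the frame $e$ of $f$, write $u=u_+E_{12}+u_\h\h+u_-E_{21}$. Then $|u|^2$ is comparable to $y^2|u_+|^2+|u_\h|^2+y^{-2}|u_-|^2$. So $\pa_yu_+$, $y^{-1}\pa_yu_\h$ and $y^{-2}\pa_yu_-$ lie in $L^2$. This gives the limit, and Hardy's inequality gives the estimate.

The $E_{21}$ and $\h$ components of the tangential derivative of $u$ tend to zero in $L^2$ along some sequence $y\to0$. So these components of $du^0$ vanish. By \eqref{frame}, this says that $v=u^0_-$ is holomorphic, and it expresses $u^0_\h$ and then $u^0_+$ in terms of $v$ and its derivatives.
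\end{proof}

\begin{lemma}\label{reg}
Let $S$ belong to a static configuration equal to $\D_0$ for small $y$. If $b$ vanishes for $y\ge T$ and $b,Sb\in L^2$, then $b\in\cH$ and $\|b\|_\cH\le C_T(\|Sb\|+\|b\|)$.
\end{lemma}

\begin{proof}
\emph{Step 1: away from the knots.} Consider first $\D^N$ on $\C\times\R^+$, and put $\n=\ad E_{21}$. Up to a constant orthogonal factor, the part of $S$ without $z$-derivatives is $\pa_y+\Theta/y$. On the pairs $(a_0,ie^{i\tau}\bar a_1)$ and $(a_2,a_3)$, the matrix $\Theta$ is, respectively,
\[
\begin{pmatrix}-\ad\h&\n^*\\ \n&\ad\h\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-\ad\h&-\n\\-\n^*&\ad\h\end{pmatrix}.
\]
It is symmetric, with eigenvalues $1,-2$ on the first pair and $-1,2$ on the second, in agreement with \cite{MW1}. Therefore
\[
\|(\pa_y+\Theta/y)a\|^2=\|\pa_ya\|^2+\langle(\Theta^2+\Theta)a/y,a/y\rangle\ge\|\pa_ya\|^2 .
\]
The Hodge Laplacian is $-\sum\bar Z_\nu Z_\nu$ plus terms of order zero. Its terms containing $z$-derivatives are $-4\pa_z\pa_{\bar z}-2\sn y^{-1}(\n\pa_{\bar z}-\n^*\pa_z)$. At frequency $\xi$, the operator $\n\pa_{\bar z}-\n^*\pa_z$ has norm $|\xi|$. Writing $d_\Sigma$ for the tangential derivative and using Hardy's inequality $\|a/y\|\le2\|\pa_ya\|$, we obtain
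\begin{equation}\label{coer}
\begin{split}
\|Sa\|^2&\ge\|\pa_ya\|^2+\|d_\Sigma a\|^2-2|\sn|\,\|d_\Sigma a\|\,\|a/y\|\\
&\ge(1-2|\sn|)\big(\|\pa_ya\|^2+\|d_\Sigma a\|^2\big).
\end{split}
\end{equation}
The constant is positive because $|\beta|<\pi/6$.

Near a boundary point off $D$, the actual operator differs from this model by bounded terms and by tangential derivatives with small smooth coefficients. So the estimate of the lemma holds for elements of $\cH$ with small support.

Now suppose only that $b,Sb\in L^2$. Cut off $b$ and mollify it in $z$, obtaining $b_\epsilon$. The singular terms of $S$ have coefficients independent of $z$, so Friedrichs' lemma bounds $Sb_\epsilon$ in $L^2$ uniformly. In particular $(\pa_y+\Theta/y)b_\epsilon\in L^2$. Since $\Theta$ has no eigenvalue in $[-\frac12,\frac12]$, solving this equation in $y$ and applying Hardy's inequality gives $b_\epsilon\in\cH$. The estimate is uniform in $\epsilon$, so $b\in\cH$ locally.

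\emph{Step 2: homogeneous solutions at a knot.} Let $S$ be the operator of $\D^k$. We claim that there is no nonzero homogeneous solution of $Sa=0$, locally in $\cH$ away from the origin, whose degree $\lambda$ lies in the strip $-\frac32\le\mathrm{Re}\,\lambda\le-\frac12$. Homogeneity refers to the complex structure $\mathsf J$.

Since $\Omega=0$, a solution of $\D^*\D u=0$ has subharmonic norm. The first Dirichlet eigenvalue of the hemisphere is $2$. So a nonnegative subharmonic function that is homogeneous of degree in $(-2,1)$ and lies in $H^1_0$ of the hemisphere must vanish. This applies to $|a_0|$, so $a_0=0$. Then $a'=du$, with $\D^*\D u=0$.

Let $v=\sum v_mz^m$ be the boundary value of $u$ on $\C^*$ given by Lemma \ref{trace}. If $\mathcal L$ generates the dilations, then $\mathcal Lu-(\lambda+1)u$ is constant. Hence $(z\pa_z-k-2-\lambda)v$ is a combination of $1$, $z^{k+1}$ and $z^{2k+2}$. As $|\mathrm{Re}(\lambda+1)|\le\frac12$, the same is true of $v$. Subtracting a constant from $u$, we may assume $v=0$. Then $\mathcal Lu=(\lambda+1)u$ and $u/y^2\in L^2$ away from the origin. The remark above applies to $|u|$ and gives $u=0$.

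\emph{Step 3: regularity at a knot.} Compose $S$ with a conjugation to make it $\mathsf J$-linear. Let $S_\lambda=\rho^{1-\lambda}S\rho^\lambda$, acting on sections over the hemisphere. Step 1, applied on a fixed shell, gives
\[
\|b\|_\cH+|\lambda|\,\|b\|\le C(\|S_\lambda b\|+\|b\|)
\]
uniformly in the strip. So $S_\lambda$ has closed range, and it is injective by Step 2. An element of its cokernel gives a homogeneous solution whose degree has real part $-2-\mathrm{Re}\,\lambda$. This solution is locally in $\cH$ by Step 1, so it vanishes by Step 2. Hence $S_\lambda^{-1}$ is holomorphic and uniformly bounded on the strip.

Let $b$ be supported near the knot, with $b,Sb\in L^2$. Its Mellin transform is square integrable on $\mathrm{Re}\,\lambda=-\frac32$. That of $\rho Sb$ is holomorphic and square integrable up to $\mathrm{Re}\,\lambda=-\frac12$. Applying $S_\lambda^{-1}$ and shifting the contour gives $\|b/\rho\|\le C\|Sb\|$. Finally, Step 1 and scaling bound the $\cH$-norm of $b$ on each dyadic shell by the norms of $Sb$ and $b/\rho$ on a slightly larger shell. Summing over the shells finishes the proof.
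\end{proof}

\subsection{Mapping properties}
We now prove Theorem \ref{lin}. Split sections on $X$ into those independent of $x$ and those of mean zero in $x$. Every static $L$ preserves the two summands.

\emph{The index.} Take first a static configuration equal to $\D_0$ for small $y$ and to the flat limit for large $y$. Lemma \ref{reg} holds for $L$ on $X$ as well. To see this, truncate the Fourier series in $x$, apply the lemma on each slice, and use \eqref{split} to obtain a bound independent of the truncation.

On the end, $L$ is a translation-invariant Dirac operator. The kernel of its cross-sectional operator consists of the $M$-invariant constants $(a_0,a_3)$, because $\Sigma$ has no harmonic $1$-forms. On $\{y\le T\}$ the inclusion $\cH\subset L^2$ is compact. By the theory of cylindrical ends \cite{LM}, \eqref{L} therefore has closed range and finite dimensional kernel.

An element $b$ of the cokernel solves $L^*b=0$ and lies in $\cH$ near the boundary. It converges exponentially to a constant $(b_0,b_3)$, and pairing with $L\mathcal C$ gives $b_3=0$. So $b$ lies in the domain of \eqref{L}. Conversely, every solution of $L^*b=0$ in that domain annihilates the range. By \eqref{split}, $\mathsf J$ identifies the cokernel with the kernel. Thus $L$ is Fredholm of index zero on each summand.

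A zeroth order term that is $O(y^{3/4}/\rho)$ at the boundary and decays exponentially at infinity is a compact perturbation. So the index is zero for every static configuration differing from this one by such a term, and in particular at our solutions. On the summand of mean zero, \eqref{split} shows that all these operators are injective, hence invertible.

\emph{The kernel.} Let $a$ lie in the kernel at the solution with boundary value $f$. Then $a$ is independent of $x$. Identity \eqref{hodge} applies, because $a'$ decays at infinity. It gives $\D a_0=0$. A nonzero constant section has norm at least $C^{-1}/y$ over some open subset of $\Sigma$, so $a_0=0$. It also gives $a'=du$ and $\D^*\D u=0$. By averaging, we take $u$ to be $\Z_p$-invariant. Let $v$ be its boundary value on $\Sigma\setminus D$.

Near a point of colour $k$, choose a coordinate in which $f=z^{k+1}$, and write $v=\sum v_mz^m$. Rescale the shell $\rho\sim R$ to unit size. There $H$ is at bounded distance from $H_k$. The $L^2$ norm of $du/y$ becomes $R^{1/2}\epsilon_R$, where $\sum\epsilon_R^2<\infty$ over dyadic $R$. By the Poincar\'e inequality and the proof of Lemma \ref{trace}, $u$ and $v$ are within $O(R^{1/2}\epsilon_R)$ of a constant section and its boundary value. That boundary value is a combination of $1,f,f^2$. Rescaling multiplies $v_m$ by $R^{m-k-1}$. Hence $v_m=0$ for all nonzero $m\le k$.

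So $v$ defines an invariant element of $T(f)$. Since $f$ is rigid, we may subtract an invariant constant from $u$ to make $v=0$. The constants approximating $u$ on the rescaled shells are then themselves $O(R^{1/2}\epsilon_R)$. It follows that $u/y^2\in L^2$ near the whole boundary, knots included. At infinity $u$ is bounded and $du$ decays exponentially. We may therefore integrate by parts, and we get $\|du\|^2=0$. Thus $L$ is invertible.

\emph{The signs.} Let $f\in\mathcal R$. Since $f$ is unramified at $0$, its holonomy $M$ is a rotation through $2\pi\ell/p$. So the limits of any two solutions are related by an equivariant gauge transformation $g$ over $\Sigma$. In a flat trivialization, $g(\omega\zeta)=Mg(\zeta)M^{-1}$, and we may assume $g(0)=1$. Then $g$ lifts to an equivariant map to $SU(2)$. Its value at $\infty$ lies in a circle, the centralizer of the lift of $M$. That circle is connected, and $\pi_1SU(2)=\pi_2SU(2)=0$. So $g$ is equivariantly homotopic to $1$.

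After a static gauge transformation equal to $1$ near $y=0$, the two solutions therefore have the same limit. Join them by a segment. Along this segment $L$ is Fredholm, and it is invertible on the summand of mean zero. On the other summand $L=S$ is $\mathsf J$-antilinear, so its kernel and cokernel are complex vector spaces. Their complex orientations orient the determinant line continuously, and give the tautological orientation wherever $L$ is invertible. This proves Theorem \ref{lin}. \qed

\section{Counting the solutions}

\subsection{Equivariant rational functions}
Rational functions with prescribed critical points were counted by Goldberg \cite{G} and Scherbak \cite{Sc}. Fixed points of cyclic groups in such problems were studied by Purbhoo \cite{P}. We give a direct argument for the case at hand.

Put $|k|=\sum k_i$, and define $N_d$ and $\mathsf e_d$ for $0\le d\le|k|$ by
\[
\prod_i\chi_{k_i}(\xi)=\sum_dN_d\,\xi^{|k|-2d},\qquad \mathsf e_d=p(|k|-2d)+1 .
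\]
Multiplying \eqref{cj} by $\xi-\xi^{-1}$ and using $N_d=N_{|k|-d}$, we get $\sum_dN_d(\xi^{\mathsf e_d}-\xi^{-\mathsf e_d})$. Since $p\ge2$, the numbers $|\mathsf e_d|$ are nonzero and distinct. Hence
\begin{equation}\label{cd}
c_j=\mathrm{sgn}(\mathsf e_d)\,N_d\quad\text{if }j+1=|\mathsf e_d|,
\end{equation}
and $c_j=0$ if there is no such $d$.

\begin{proposition}\label{count}
For generic $w_i$, the set $\mathcal R$ has $|c_j|$ elements, and all of them are rigid. For $n=1$ this holds for every $w_1$.
\end{proposition}

\begin{proof}
Since $f$ is unramified at $0$, we can normalize $M$ to be multiplication by $\omega$ and $f(0)$ to be $0$. Then $f=\zeta Q(w)/P(w)$, where $w=\zeta^p$ and $P,Q$ are coprime polynomials that do not vanish at $0$. They are unique up to scale. The critical points in $\C^*$ are given by
\[
W=PQ+pw(PQ'-P'Q),
\]
which has degree exactly $\deg P+\deg Q$. So we need $W$ to be proportional to $\prod(w-w_i)^{k_i}$. If $\deg P=d$, then $\deg Q=|k|-d$ and $f\sim\zeta^{\mathsf e_d}$ at infinity. Thus $j+1=|\mathsf e_d|$, and we must show that there are $N_d$ solutions.

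The pairs $([P],[Q])$ of degrees at most $d$ and $|k|-d$ form $\mathbb P^d\times\mathbb P^{|k|-d}$. The span of $P$ and $w^{1/p}Q$ defines the bundle $\mathcal V=\mathcal O(-1,0)\oplus\mathcal O(0,-1)$. On the fibre product of $n$ copies of $\mathbb P(\mathcal V)$, impose that the $i$-th line vanish to order $k_i+1$ at $w_i$. This defines the zero scheme $\mathcal Z$ of a section of a bundle whose rank equals the dimension.

Up to a power of $w$, the polynomial $W$ is the Wronskian of $P$ and $w^{1/p}Q$. It is never identically zero, and it has degree at most $|k|$. At a point of $\mathcal Z$ it is divisible by $\prod(w-w_i)^{k_i}$, and so it is proportional to this product. It follows that $P$ and $Q$ have full degree and do not vanish at $0$. They are coprime, since a common root at $w_i$ would raise the order of $W$ there. So the points of $\mathcal Z$ are exactly the elements of $\mathcal R$.

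The scheme $\mathcal Z$ is projective and maps injectively to the affine space of monic pairs. So it is finite, and its length is the top Chern number. Let $x_1,x_2$ be the hyperplane classes. The top Chern class pushes forward to $\prod_i(x_1^{k_i}+x_1^{k_i-1}x_2+\dots+x_2^{k_i})$. Hence the length is $N_d$. For $n=1$ we have $N_d=1$, so $\mathcal Z$ is reduced.

The tangent space to $\mathcal Z$ at $f$ is $T(f)^{\Z_p}$. Indeed, an invariant $v$ vanishes at $0$ and to order $j+1$ at $\infty$. So it equals $f$ times a rational function of $w$ with denominator $PQ$ and numerator of degree at most $|k|$. As $P$ and $Q$ are coprime, these are exactly the variations of $f$ that come from variations of $(P,Q)$. The conditions at the $w_i$ are those defining $T(f)$.

Now let the $w_i$ vary. The total family has dimension at least $n$ at each point. Its tangent vectors are the invariant $v$ as above, modulo $f\pa_f$, subject only to $v=\mathrm{const}+O(z^{k_i})$ at the points over $w_i$. If the $n$ constants vanish, then $v=df(u)$ for an invariant holomorphic vector field $u$ on $\Sigma$, and $u$ is a multiple of $\zeta\pa_\zeta$. So the tangent space has dimension at most $n+1-1=n$, and the total family is smooth. By generic smoothness, $\mathcal Z$ is reduced for generic $w_i$.
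\end{proof}

\subsection{The overall sign}
For odd $p$, our orientation is given by the parity of the dimension of the full deformation space. This is the rule familiar from symmetric obstruction theories \cite{BF}.

\begin{proposition}\label{sign}
If $p$ is odd and $f\in\mathcal R$ is rigid, then $\mathrm{sgn}(c_j)=(-1)^{\dim T(f)}$.
\end{proposition}

\begin{proof}
Define $\Lambda$ in the same way as $T(f)$, but with the weaker condition $v=\mathrm{const}+O(z^k)$. The sections whose constants vanish are the images under $df$ of the vector fields on $\Sigma$, and $H^1(T\Sigma)=0$. The M\"obius algebras of the source and the target are isomorphic as representations of $\Z_p$. Hence $\Lambda\cong\bigoplus_{o\in D}T_{f(o)}\C P^1$ as representations.

At a point $o\in D$, write $f=z^{k+1}$ and $v=\sum v_mz^m$. The pairing $\mathrm{Res}_o(v\,\pa_f^3v'\,df)$ is a nonzero multiple of $v_kv'_{k+2}-v_{k+2}v'_k$. The $1$-form here does not depend on the M\"obius coordinate on the target. By the residue theorem, the coefficients $(v_k,v_{k+2})_{o\in D}$ map $\Lambda$ to an isotropic subspace of a symplectic space of dimension $2|D|$. If all these coefficients vanish, then $(\pa_f^3v)\,df^2$ is a holomorphic quadratic differential on the sphere, and so $v$ is a M\"obius field. Therefore $\Lambda$ embeds as a Lagrangian subspace.

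The coefficients $v_k$ define a map $\Lambda\to\bigoplus_oT_o\Sigma$ with kernel $T(f)$. As $\Lambda$ is Lagrangian, the cokernel is $T(f)^*$. In the representation ring we get
\[
[T(f)]-[T(f)^*]=\Big[\bigoplus_oT_{f(o)}\C P^1\Big]-\Big[\bigoplus_oT_o\Sigma\Big].
\]
The free orbits cancel on the right. If $\mathsf e_d>0$, then $f(\infty)=\infty$ and the right side is zero. If $\mathsf e_d<0$, then $j>0$ and $f(\infty)=0$, and the right side is $\pm(\omega-\omega^{-1})$. The space $T(f)$ has no invariant vectors, and for odd $p$ the nontrivial characters fall into pairs of distinct conjugates. So $\dim T(f)$ is even in the first case and odd in the second. Now use \eqref{cd}.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{energy}, the solutions with $\tau\notin\pi\Z$ are exactly the admissible configurations with $G=0$ and $\Omega=0$. So are the solutions with $\tau=0$ and $\kappa=0$. The same proposition gives the inequality in (2). Propositions \ref{bv} and \ref{ex} identify these configurations, modulo gauge, with $\mathcal R$. Proposition \ref{count} shows that there are $|c_j|$ of them and that they are rigid. Theorem \ref{lin} then gives (3).
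\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Each solution has $\hat\kappa=\ell h_j/p$. So Theorem \ref{A} gives
\[
Z(K_j)=c_j\,q^{\ell h_j/p}.
\]
The cabling formula of Rosso and Jones \cite{RJ}, in the form given by Morton \cite{M}, is the following. As a pattern in the solid torus, the $(p,\ell)$ torus knot with its torus framing and with colour a character $\chi$ equals the core coloured by $\Phi^{\ell/p}(\chi(\xi^p))$, where $\Phi^{\ell/p}\chi_j=q^{\ell h_j/p}\chi_j$.

Our link consists of $n$ parallel copies of this knot, so we take $\chi=\prod\chi_{k_i}$. By \eqref{cj}, the pattern is
\[
\sum_jc_j\,q^{\ell h_j/p}\chi_j=\sum_jZ(K_j)\,\chi_j .
\]
The quantum invariant of $K_j\subset S^1\times S^2$ is the coefficient of $\chi_j$ in this expression. The invariant in $S^3$ is obtained by replacing $\chi_j$ with its value $[j+1]$ on the unknot.
\end{proof}

\end{document}
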